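\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Semistability of the normal bundle of a general canonical curve]{A short proof of semistability for the normal bundle of a general canonical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coskun, Larson and Vogt proved that, in every characteristic, a general canonical curve of genus \(g \notin \{4,6\}\) has semistable normal bundle. We give a short proof of their theorem by induction on the genus. The only degeneration used is to an irreducible curve with one node.
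\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field \(k\) of any characteristic. A \defi{canonical curve} of genus \(g \geq 3\) is a smooth non-hyperelliptic curve \(C\) over \(k\), embedded in \(\pp^{g-1}\) by its canonical series. The \defi{slope} of a vector bundle \(V\) on \(C\) is \(\mu(V) = \deg V / \rk V\). One calls \(V\) \defi{semistable} if no subbundle has larger slope, and \defi{stable} if all nonzero proper subbundles have smaller slope.

A conjecture of Aprodu, Farkas and Ortega \cite{AFO} predicts that the normal bundle \(N_C\) is stable when \(C\) is general of genus at least \(7\). They settled genus \(7\), and Bruns \cite{Bruns} settled genus \(8\); see \cite{survey} for a survey. The purpose of this note is to give a simpler proof of the following theorem.

\begin{thm}[Coskun--Larson--Vogt \cite{CLV}]\label{thm:main}
For \(g \geq 3\) with \(g \notin \{4,6\}\), a general canonical curve of genus \(g\) over \(k\) has semistable normal bundle.
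\end{thm}

\noindent
The twist \(N_C(-1)\) has rank \(g-2\) and degree \(6(g-2)+6\). When these are coprime, semistability and stability coincide, which gives the following consequence, also from \cite{CLV}.

\begin{cor}
For \(g\) congruent to \(1\) or \(3\) modulo \(6\), a general canonical curve of genus \(g\) has stable normal bundle.
\end{cor}

\begin{rem}\label{rem:low}
For \(g = 3\) the normal bundle has rank \(1\). For \(g=5\) the general curve is cut out by three quadrics, so \(N_C(-1) \simeq K_C^{\oplus 3}\). The theorem is thus clear in these two genera. It is false for \(g = 4\) and \(g = 6\); see the introduction of \cite{CLV}.
\end{rem}

The proof in \cite{CLV} degenerates to the union of an elliptic curve and a rational curve. The rational component is handled by results from \cite{LV}. The elliptic component is handled by three inductions, which use further degenerations, Farey fractions and a theorem of Ein and Lazarsfeld \cite{EL}. In even genus one needs in addition either the strong Franchetta conjecture \cite{Schroer} or a fourth, longer induction. None of these ingredients is used here. Besides foundational material, we need two classical properties of a general curve, recalled in \S\ref{sec:general}. We do take from \cite{CLV} the idea of playing an approximate slope bound against the divisibility of the degrees of Harder--Narasimhan (HN) pieces. Studying normal bundles by projection is also a standard technique; see \cite{ALY}.

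We will prove Theorem~\ref{thm:main} by gluing two points \(p\) and \(q\) of a general curve of genus \(g-1\) and projecting from the node. In \S\ref{sec:degen}, we show that this carries an HN-piece in genus \(g\) to a subsheaf in genus \(g-1\), at a cost of at most \(2\) in the quantity \(\deg - 6\rk\). We also show that the degree of the HN-piece is a multiple of \(2g-2\), so that it exceeds the degree allowed by semistability by more than \(2\). Only two extremal cases survive this comparison. In \S\ref{sec:extremal}, we exclude both by letting \(q\) move and producing a linear series that violates the Brill--Noether theorem. The induction is assembled in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Semistability is open in families, and HN-filtrations commute with field extensions \cite[\S1.3 and \S2.3]{HL}. We may therefore assume that \(k\) is uncountable. We freely use that the semistable bundles of a given slope on a smooth curve form an abelian category of finite length, whose simple objects are the stable bundles.

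\subsection{General curves}\label{sec:general}
The following two results hold in all characteristics. The first is the nonexistence half of the Brill--Noether theorem \cite{GH, Osserman}: for a line bundle \(L\) on a general curve of genus \(h\),
\begin{equation}\label{eq:BN}
h^0(L) \geq \rho+1 \quad \Longrightarrow \quad \deg L \geq \rho + \frac{\rho h}{\rho+1}.
\end{equation}
The second is that the Jacobian of a very general curve has endomorphism ring \(\mathbb{Z}\); see \cite{Mori}.

From now on, \(C\) denotes a very general curve of genus \(h \geq 5\), and \(K\) its canonical bundle. In particular, \(C\) has no nontrivial automorphisms and is not trigonal.

\subsection{The twisted normal bundle}
Put \(E = N_C(-1)\) and \(W = H^0(K)^\vee\). By the Euler sequence, \(E\) is the quotient of \(W \otimes \O_C\) by the rank \(2\) bundle of cones over the tangent lines, which is an extension of \(K^{-2}\) by \(K^{-1}\). Hence
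\[\rk E = h-2, \qquad \det E \simeq K^3, \qquad \mu(E) = 6 + \frac{6}{h-2}.\]
Define the \defi{excess} of a bundle \(G\) to be the integer
\[e(G) = \deg G - 6 \rk G.\]
It is additive in exact sequences. If \(E\) is semistable, then its subsheaves \(G\) and quotient bundles \(Q\) satisfy
\begin{equation}\label{eq:ss}
e(G) \leq \frac{6 \rk G}{h-2} \quad \text{and} \quad e(Q) \geq \frac{6 \rk Q}{h-2}.
\end{equation}

A point \(x \in C\) is a line in \(W\), so it determines a section \(\sigma_x\) of \(E\) up to scaling. We will use three properties of these sections.
\begin{itemize}
\item The section \(\sigma_x\) vanishes on \(2x\). Indeed, if \(v(t) \in W\) is a local parametrization of \(C\) at \(x\), then \(v(0) \equiv v(t) - t v'(t) \pmod{t^2}\).
\item For \(y \neq x\) we have \(\sigma_x(y) \neq 0\). Otherwise \(x\) lies on the tangent line at \(y\), and \(h^0(\O_C(x+2y)) = 2\).
\item Any infinitely many of the \(\sigma_x\) generate \(E\), because an infinite subset of \(C\) spans \(W\).
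\end{itemize}

\subsection{Two consequences of the Brill--Noether theorem}

\begin{lem}\label{lem:quot}
Every quotient bundle \(Q\) of \(E\) of rank \(a \geq 1\) has degree at least \(2a + 2h/3\). If \(E\) is semistable, then moreover \(e(Q) \geq 2\).
\end{lem}
\begin{proof}
For general \(x\), the image of \(\sigma_x\) in \(Q\) is a nonzero section vanishing on \(2x\). It spans a line subbundle of degree at least \(2\). Dividing by such subbundles reduces the first claim to the case \(a = 1\). In that case, if \(h^0(Q) \geq 3\), we apply \eqref{eq:BN}. If not, then \(Q\) defines a map \(C \to \pp^1\) that is ramified at a general point, and so is inseparable. The corresponding rational function is then a power of another, with exponent \(\operatorname{char} k \geq 2\). By \eqref{eq:BN} we get \(\deg Q \geq 2(1 + h/2)\), which suffices.

If \(E\) is semistable, then \(e(Q) \geq 1\) by \eqref{eq:ss}. Suppose that \(e(Q) = 1\). Then \eqref{eq:ss} gives \(h \geq 6a+2\), so \(6a + 1 = \deg Q \geq 2a + 2h/3 \geq 6a + 4/3\), which is absurd.
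\end{proof}

\begin{lem}\label{lem:moving}
Let \(V\) be a vector bundle on \(C\) with \(H^0(V(-x)) \neq 0\) for infinitely many \(x \in C\). Then some nonzero subbundle \(H \subseteq V\) satisfies
\[\mu(H) \geq 1 + \frac{h}{\rk H + 1}.\]
\end{lem}
\begin{proof}
Among the subbundles of \(V\) satisfying the same hypothesis, let \(H\) have minimal rank \(\rho\). By semicontinuity, \(H^0(H(-x)) \neq 0\) for all \(x\). For \(i = 1, \dots, \rho\) in turn, choose a general point \(x_i\) and a nonzero section \(s_i\) of \(H\) vanishing at \(x_i\). By minimality, \(s_i\) does not lie in the subbundle generically spanned by \(s_1, \dots, s_{i-1}\). Thus \(s_1 \wedge \dots \wedge s_\rho\) is a nonzero section of \(\det H\) vanishing at \(\rho\) general points. Hence \(h^0(\det H) \geq \rho + 1\), and \eqref{eq:BN} gives the result.
\end{proof}

\section{Degeneration to a curve with one node}\label{sec:degen}

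Let \(g = h+1\). For distinct points \(p, q \in C\), let \(X = X_{p,q}\) be the curve of genus \(g\) obtained by gluing \(p\) to \(q\), and let \(\nu \colon C \to X\) be its normalization. By Riemann--Roch, \(\nu^*\omega_X = K(p+q)\) separates every length \(2\) subscheme of \(C\) other than \(p+q\), and \(2p+2q\) imposes three conditions on it. So \(\omega_X\) embeds \(X\) in \(\pp^{g-1}\). Projection from the node is the canonical embedding of \(C\).

\subsection{Projection from the node}
Let \(E' \subset E(p+q)\) be the sheaf of sections whose polar parts at \(p\) and \(q\) lie in the directions \(\sigma_q(p)\) and \(\sigma_p(q)\), respectively. Thus \(E'/E\) has length \(2\).

\begin{lem}\label{lem:sequence}
There is an exact sequence
\[0 \to \O_C(2p+2q) \to \nu^*\big(N_X(-1)\big) \to E' \to 0.\]
\end{lem}
\begin{proof}
Let \(\tilde{E}\) be the normal bundle of the unramified map \(C \to \pp^{g-1}\), twisted by \(\O(-1)\). It is the quotient of \(H^0(\omega_X)^\vee \otimes \O_C\) by the bundle of cones over the tangent lines, so \(\det \tilde{E} \simeq K^3(2p+2q)\). The projection \(H^0(\omega_X)^\vee \to W\) induces a surjection \(\tilde{E} \to E\). Comparing determinants, its kernel is \(\O_C(2p+2q)\).

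In suitable formal coordinates at the node, \(X\) is given by \(uv = w_1 = \dots = w_{g-3} = 0\). Along the branch \(v = 0\), the normal bundle of the map has basis \(\partial_v, \partial_{w_i}\), while \(\nu^* N_X\) has basis \(u^{-1}\partial_v, \partial_{w_i}\). So, as in \cite[Corollary 3.2]{HH}, we obtain \(\nu^*(N_X(-1))\) from \(\tilde{E}\) by allowing a simple pole at each of \(p\) and \(q\) in the direction of the other branch. The tangent line to the branch through \(q\) projects to the point \(q\) of the canonical curve \(C\), and likewise for \(p\). The two directions therefore map to those of \(\sigma_q(p)\) and \(\sigma_p(q)\). As these vectors are nonzero, allowing the poles leaves the kernel unchanged and replaces \(E\) by \(E'\).
\end{proof}

\subsection{Limits of HN-pieces}
Let \(U \subset \overline{M}_g\) be the open set of irreducible curves with at most one node, no nontrivial automorphisms, and very ample dualizing sheaf. It is smooth and irreducible, and carries a universal curve \(\sX \to U\) with smooth total space \cite{DM}. The singular curves form an irreducible divisor in \(U\), which contains every \(X_{p,q}\).

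The next lemma is a weak form of Franchetta's conjecture. It follows from \cite{Schroer}, but it also has a short direct proof.

\begin{lem}\label{lem:det}
For every line bundle \(\sL\) on \(\sX\), there is an integer \(s\) such that \(\nu^*(\sL|_{X_{p,q}}) \simeq K(p+q)^{\otimes s}\) for all \(p \neq q\). In particular, \(\sL\) has degree \(2hs\) on the fibers.
\end{lem}
\begin{proof}
Let \(B\) be the complement of the diagonal \(\Delta\) in \(C \times C\), with projections \(\pi_1, \pi_2\). The curves \(X_{p,q}\) form a family over \(B\), obtained by gluing the two tautological sections \(\Gamma_1, \Gamma_2 \subset C \times B\). The pullback of \(\sL\) to \(C \times B\) defines a morphism \(B \to \Pic C\). Like any rational map from a smooth variety to an abelian variety, it extends to \(C \times C\), and it then factors through the Albanese variety. Since the Jacobian of \(C\) has endomorphism ring \(\mathbb{Z}\), it has the form \((p,q) \mapsto M(s_1 p + s_2 q)\) for a line bundle \(M\) on \(C\) and integers \(s_1, s_2\).

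By the seesaw principle, the pullback of \(\sL\) is therefore \(M(s_1 \Gamma_1 + s_2 \Gamma_2)\), up to a line bundle from \(B\). Its restrictions to \(\Gamma_1\) and \(\Gamma_2\) agree, because these sections are glued in \(\sX\). The sections are disjoint and have normal bundles \(\pi_i^*K^{-1}\), so
\[\pi_1^*(M \otimes K^{-s_1}) \simeq \pi_2^*(M \otimes K^{-s_2}) \quad \text{on } B.\]
On \(C \times C\), the two sides thus differ by \(\O(j\Delta)\) for some \(j\). Restricting to \(C \times \{q\}\) gives \(M \otimes K^{-s_1} \simeq \O_C(jq)\) for every \(q\), which forces \(j = 0\). Hence \(M \simeq K^{s_1}\). In the same way \(M \simeq K^{s_2}\), so \(s_1 = s_2\).
\end{proof}

\begin{prop}\label{prop:limit}
Suppose that, for a general canonical curve of genus \(h+1\), the HN-filtration of the twisted normal bundle has a nonzero proper piece of rank \(r\). Then this piece has degree \(2hs\), where
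\begin{equation}\label{eq:rs}
s \in \{1,2\} \quad \text{and} \quad 3r \leq s(h-1) - 1.
\end{equation}
Moreover, for general \(p, q \in C\), one of the following holds.
\begin{enumerate}
\item[(a)] The bundle \(E\) has a subsheaf of rank \(r-1\) and degree at least \(2hs - 6\).
\item[(b)] The bundle \(E\) has a subbundle \(F\) of rank \(r\) with
\[\det F \simeq K^s\big((s-1)(p+q) + Z\big), \quad \text{and so} \quad \deg F = 2hs - 2 + \deg Z,\]
for some divisor \(Z \geq 0\). If \(Z = 0\), then \(\sigma_q(p) \in F|_p\) and \(\sigma_p(q) \in F|_q\).
\end{enumerate}
\end{prop}
\begin{proof}
The fibers \(X\) of \(\sX \to U\) are local complete intersections, so the bundles \(N_X(-1)\) fit into a vector bundle \(\sE\) on \(\sX\). The given HN-piece is defined over the function field of \(U\), and extends to a saturated subsheaf \(\sF \subset \sE\). Apply Lemma~\ref{lem:det} to \(\det \sF\). The piece has degree \(2hs\), and its slope \(2hs/r\) exceeds \(6h/(h-1)\). This gives \(s \geq 1\) and the inequality in \eqref{eq:rs}. The quotient has degree \(2h(3-s)\), which is positive by Lemma~\ref{lem:quot} in genus \(h+1\). So \(s \leq 2\).

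Since \(\sX\) is smooth and \(\sF\) is saturated, hence reflexive, \(\sF\) is locally free away from codimension \(3\) and is a subbundle away from codimension \(2\). Along a general singular fiber, it is therefore locally free everywhere and a subbundle at all but finitely many points. For general \(p\) and \(q\), we obtain a subsheaf
\[F_0 = \nu^*(\sF|_X) \subset \nu^*\big(N_X(-1)\big)\]
of rank \(r\) and determinant \(K(p+q)^{\otimes s}\). Let \(F'\) be its image in \(E'\) under the map of Lemma~\ref{lem:sequence}. Then \(F' \cap E\) is the kernel of \(F' \to E'/E \simeq \O_p \oplus \O_q\).

If \(F_0\) meets \(\O_C(2p+2q)\) nontrivially, then \(F'\) has rank \(r-1\) and degree at least \(2hs-4\), so \(F' \cap E\) satisfies (a). Otherwise \(F' \simeq F_0\), and the saturation \(F\) of \(F' \cap E\) in \(E\) has determinant as in (b). If \(Z = 0\), then \(F' \to E'/E\) is surjective, so \(F'\) has a local section with a nonzero polar part at \(p\). Multiplying it by a uniformizer shows that \(\sigma_q(p) \in F|_p\). The same argument applies at \(q\).
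\end{proof}

\section{The two extremal cases}\label{sec:extremal}

In this section, we assume that \(E\) is semistable, and we fix a point \(p \in C\). The two lemmas below will exclude alternative (b) of Proposition~\ref{prop:limit} for \(s = 1\) and \(s = 2\), respectively.

\begin{lem}\label{lem:s1}
Suppose that \(h = 3r+2 \geq 8\). Then only finitely many \(x \in C\) admit a subbundle \(F_x \subset E\) of rank \(r\) and excess \(2\) with \(\sigma_x(p) \in F_x|_p\) and \(\sigma_p(x) \in F_x|_x\).
\end{lem}
\begin{proof}
Suppose that there are infinitely many such \(x \neq p\). Each \(F_x\) has slope \(6 + 2/r = \mu(E)\), so any sum of them is a subbundle of \(E\). The fiber at \(p\) of a sum over infinitely many \(x\) contains infinitely many of the \(\sigma_x(p)\). Every such sum is therefore equal to \(E\).

Let \(A\) be a stable quotient of \(E\) of slope \(\mu(E)\). After discarding finitely many \(x\), every map \(F_x \to A\) is nonzero, hence surjective. Lemma~\ref{lem:quot} gives \(e(A) \geq 2\), that is, \(\rk A \geq r\). Thus \(F_x \simeq A\) for all \(x\). Since \(E\) is the sum of the \(F_x\), we conclude that
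\[E \simeq A \otimes k^3 \quad \text{and} \quad F_x = A \otimes \ell_x\]
for lines \(\ell_x\) that span \(k^3\).

Now view \(\sigma_p\) as a map \(A^\vee(2p) \to k^3 \otimes \O_C\). At each of our points \(x\), its image is \(\ell_x\), because \(0 \neq \sigma_p(x) \in F_x|_x\). So it has generic rank \(1\), and factors through a line subbundle \(L^{-1} \subset k^3 \otimes \O_C\) with fiber \(\ell_x\) at \(x\). Since the \(\ell_x\) span \(k^3\), we have \(h^0(L) \geq 3\). But the stability of \(A\) gives \(\deg L \leq \mu(A) - 2 \leq 5\), contradicting \eqref{eq:BN}.
\end{proof}

\begin{lem}\label{lem:s2}
Suppose that \(h = 3m+3 \geq 9\). Then only finitely many \(x \in C\) admit a quotient bundle \(Q_x\) of \(E\) of rank \(m\) and determinant \(K(-p-x)\).
\end{lem}
\begin{proof}
Suppose that there are infinitely many such \(x\). We have \(e(Q_x) = 2\). By Lemma~\ref{lem:quot}, every subsheaf of \(Q_x\) of rank less than \(m\) has excess at most \(0\). So the \(Q_x\) are stable. They are pairwise nonisomorphic, since their determinants differ.

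Take three distinct such points \(x,y,z\), and let \(I\) be the image of
\[E \to Q_x \oplus Q_y \oplus Q_z.\]
We claim that \(\rk I = 3m\). The sheaf \(I\) has a filtration whose graded pieces are subsheaves of \(Q_x\), \(Q_y\) and \(Q_z\). If exactly \(t\) of these pieces have rank \(m\), then \eqref{eq:ss} gives
\[2t \geq e(I) \geq \frac{6 \rk I}{3m+1} \geq \frac{6tm}{3m+1} = 2t - \frac{2t}{3m+1}.\]
Suppose that \(t \leq 2\). These inequalities give \(tm \leq \rk I \leq tm + t/3\), so \(\rk I = tm\). They also give \(e(I) = 2t\), because \(3m+1 \geq 7\). Thus \(I\) has the same slope as the three nonisomorphic stable summands, and is the direct sum of \(t\) of them. This is impossible, because \(I\) surjects onto all three. Hence \(t = 3\), proving the claim.

Since \(\rk E = 3m+1\), the kernel of \(E \to I\) is the line bundle \(\det E \otimes (\det I)^{-1}\). It contains
\[K^3 \otimes (\det Q_x \otimes \det Q_y \otimes \det Q_z)^{-1} \simeq \O_C(3p + x + y + z).\]
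Fixing \(y\) and \(z\) and varying \(x\), we see that Lemma~\ref{lem:moving} applies to \(V = E(-3p-y-z)\). It produces a subbundle of slope at least \(1 + \frac{h}{h-1} > 2\). But \(V\) is semistable of slope \(1 + \frac{6}{h-2} < 2\).
\end{proof}

\section{Completing the proof}\label{sec:proof}

We first check that semistability in genus \(h\) leaves only the extremal cases.

\begin{lem}\label{lem:equality}
In the situation of Proposition~\ref{prop:limit}, suppose that \(E\) is semistable. Then \(3r = s(h-1)-1\), and for general \(p\) and \(q\), alternative \textup{(b)} holds with \(Z = 0\) and \(e(F) = 2s\).
\end{lem}
\begin{proof}
By \eqref{eq:ss} and \eqref{eq:rs}, a subsheaf \(G \subset E\) of rank at most \(r\) satisfies
\[e(G) \leq \frac{6r}{h-2} \leq 2s + \frac{2s-2}{h-2} < 2s+1,\]
so \(e(G) \leq 2s\). On the other hand, \eqref{eq:rs} says that \(2hs - 6r \geq 2s+2\). A subsheaf as in (a) would have excess at least \(2hs - 6r\), which is too large. So (b) holds, and
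\[2s \geq e(F) = (2hs - 6r) - 2 + \deg Z \geq 2s + \deg Z.\]
Thus \(Z = 0\) and both inequalities are equalities.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
By Remark~\ref{rem:low}, it remains to treat \(g = h+1 \geq 7\), which we do by induction. Suppose that the theorem fails in genus \(g\), and let \(r\) and \(s\) be as in Proposition~\ref{prop:limit}. Fix a general point \(p \in C\), and let \(q\) vary.

\medskip\noindent
\textbf{\boldmath The inductive step: \(h \geq 7\).}
Here \(E\) is semistable, so Lemma~\ref{lem:equality} applies. If \(s = 1\), then \(h = 3r+2 \geq 8\), and the subbundles \(F\) contradict Lemma~\ref{lem:s1}. If \(s = 2\), then \(3r = 2h-3\), so \(h = 3m+3 \geq 9\) and \(r = 2m+1\) for some \(m\). The quotients \(E/F\) then have rank \(m\) and determinant \(K(-p-q)\), contradicting Lemma~\ref{lem:s2}.

\medskip\noindent
\textbf{\boldmath The base case: \(h = 6\).}
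Now \(E\) has rank \(4\) and degree \(30\). To bound its instability, we apply Lemma~\ref{lem:equality} one genus lower, using semistability in genus \(5\). Of the two values \(4 \cdot 1 - 1\) and \(4 \cdot 2 - 1\), only the first is divisible by \(3\). Hence any nonzero proper HN-piece of \(E\) has rank \(1\) and degree \(10\). It follows that \(E\) has at most one line subbundle of degree \(10\), and that all quotient bundles of \(E\) have slope at least \(20/3\). In particular, subsheaves of \(E\) of ranks \(0\), \(1\), \(2\) have degrees at most \(0\), \(10\), \(16\), respectively.

By \eqref{eq:rs}, either \(s = r = 1\), or \(s = 2\) and \(r \leq 3\). In both cases the degree bounds exclude (a), so (b) holds.

If \(s = 1\), then \(Z = 0\) and \(F\) is the unique line subbundle of degree \(10\). Its fiber at \(p\) contains \(\sigma_q(p)\) for general \(q\). This is impossible, since these vectors span \(E|_p\).

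If \(s = 2\), then \(\deg F \geq 22\), so \(r = 3\) and \(E/F \simeq K(-p-q-Z)\). Hence \(V = E^\vee \otimes K(-p)\) satisfies \(H^0(V(-q)) \neq 0\) for general \(q\). The subbundle \(H \subseteq V\) given by Lemma~\ref{lem:moving} has slope at least \(11/5\), whereas \(\mu(V) = 3/2\). So \(\rk H \leq 3\), and therefore \(\mu(H) \geq 5/2\). But every subbundle of \(V\) has slope at most \(9 - 20/3 = 7/3\). This contradiction completes the proof. \qed

\end{document}
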